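\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Brun}{Brun}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Almost-crystallographic and virtually soluble quotients of Artin and surface braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\emph{Let $M$ be a compact, connected surface, and let $n,k\geq 3$. We show that $B_n(M)/\Gamma_k(P_n(M))$ is almost-crystallographic precisely when $M$ is orientable and is not the sphere. In these cases, its conjugacy classes of finite subgroups correspond to those of the subgroups of $S_n$ of order prime to $\kappa!$, where $\kappa=k$ in genus zero and $\kappa=\lceil k/2\rceil$ in positive genus. The same subgroups of $S_n$, and no others, lift when $\Gamma_k$ is replaced by the verbal subgroup of any outer commutator word of weight $k$. In particular, a subgroup of $S_n$ lifts to the quotient of the Artin braid group $B_n$ by the $d$th derived subgroup of $P_n$ if and only if its order is prime to $(2^d)!$. In genus zero, we also classify the finite subgroups of the almost-crystallographic quotients defined by arbitrary laws.}
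\end{abstract}

\section{Introduction}

The subject of this paper is the torsion that appears when a braid group is divided by an iterated commutator subgroup of its pure braid group. Gon\c{c}alves, Guaschi and Ocampo studied this question for the Artin braid group $B_n$ and the lower central series $(\Gamma_k(P_n))_{k\geq1}$. They proved in~\cite{GGO1} that $B_n/\Gamma_2(P_n)$ is crystallographic, and in~\cite{GGO2} that for $n,k\geq3$, the group $B_n/\Gamma_k(P_n)$ is almost-crystallographic and has neither $2$- nor $3$-torsion. For $k\leq3$, they classified the finite-order elements up to conjugacy, and finite subgroups were studied in~\cite{BM,GGO3}. The case $k=2$ was extended to complex reflection groups in~\cite{Ma,BM}, and to closed surfaces in~\cite{GGOP}. At the other extreme, Linnell and Schick~\cite{LS} answered a question of Lin by showing that $B_n/\Gamma_k(P_n)$ is torsion free for large $k$. It follows from Graff's theorem on homotopy braid groups~\cite{Gr} that $k\geq n$ suffices. We extend the results of~\cite{GGO2} in two directions: the disc is replaced by an arbitrary surface, and the lower central series by other verbal subgroups, including the terms of the derived series.

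Section~\ref{sec:prelim} contains the necessary background on the braid group $B_n(M)$ and the pure braid group $P_n(M)$ of a compact, connected surface $M$. We call $M$ \emph{admissible} if it is orientable and is not the sphere. If $M$ is admissible of genus $g$, with Betti numbers $b_i(M)$, we set:
\[
\eps=\begin{cases}1&\text{if $g=0$}\\ 2&\text{if $g\geq1$,}\end{cases}
\qquad \kappa=\lceil k/\eps\rceil,\qquad h(t)=1-b_1(M)t+b_2(M)t^2.
\]
In Section~\ref{sec:ac}, we determine the surfaces to which~\cite[Theorem~1]{GGO2} extends.

\begin{thm}\label{th:ac}
Let $M$ be a compact, connected surface, and let $n,k\geq3$. Then $B_n(M)/\Gamma_k(P_n(M))$ is almost-crystallographic if and only if $M$ is admissible. In this case, it has holonomy group $S_n$ and dimension $\phi_1+\cdots+\phi_{k-1}$, where:
\begin{equation}\label{eq:ranks}
\prod_{q\geq1}(1-t^q)^{\phi_q}=\prod_{j=0}^{n-1}\bigl(h(t)-jt^{\eps}\bigr).
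\end{equation}
\end{thm}

The next problem is to find the finite subgroups of these groups. Let $\sigma\colon B_n(M)\to S_n$ be the permutation homomorphism. If $N\subset P_n(M)$ is normal in $B_n(M)$, a \emph{lift} of a subgroup $H$ of $S_n$ to $B_n(M)/N$ is a homomorphism $H\to B_n(M)/N$ that is a section over $H$ of the induced map $\overline\sigma\colon B_n(M)/N\to S_n$.

\begin{thm}\label{th:lcs}
Let $M$ be admissible, and let $n,k\geq2$. Then $\overline\sigma$ induces a bijection from the conjugacy classes of finite subgroups (resp.\ finite-order elements) of $B_n(M)/\Gamma_k(P_n(M))$ to the conjugacy classes of subgroups (resp.\ elements) of $S_n$ of order prime to $\kappa!$.
\end{thm}

For the disc, this contains~\cite[Theorems~2,~3 and~4]{GGO2}. For closed surfaces and $k=2$, it answers the question on finite subgroups posed in the introduction of~\cite{GGOP}.

Our main result is that this torsion is already present in much larger quotients. A single variable is an \emph{outer commutator word} of weight $1$. If $u$ and $v$ are outer commutator words in disjoint sets of variables then so is $[u,v]$, and the weights add. The verbal subgroups of a group $G$ satisfy $[u,v](G)=[u(G),v(G)]$. For example, $\Gamma_k(G)$ arises from a word $\gamma_k$ of weight $k$, and the derived subgroup $G^{(d)}$ from a word of weight $2^d$. For a word or set of words $W$, let $\widetilde W(G)$ denote the smallest normal subgroup of $G$ that contains $W(G)$ and has torsion-free quotient.

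\begin{thm}\label{th:outer}
Let $M$ be admissible, let $n\geq2$, and let $w$ be an outer commutator word of weight $k$.
\begin{enumerate}[(a)]
\item A subgroup of $S_n$ lifts to $B_n(M)/w(P_n(M))$ if and only if its order is prime to $\kappa!$. The same is true with $\widetilde w$ in place of $w$.
\item If $\partial M\neq\emptyset$, the conclusion of Theorem~\ref{th:lcs} holds for $B_n(M)/\widetilde w(P_n(M))$.
\end{enumerate}
\end{thm}

This gives a sharp quantitative form of the theorem of Linnell and Schick, for soluble as well as nilpotent quotients, and on every admissible surface.

\begin{cor}\label{cor:least}
Let $M$ be admissible, let $n\geq2$, and let $p$ be the largest prime not exceeding $n$. Let $N$ range over the normal subgroups of $B_n(M)$ contained in $P_n(M)$ for which $B_n(M)/N$ is torsion free. Then the least possible nilpotency class of $P_n(M)/N$ is $\eps(p-1)$, and the least possible derived length is $\lceil\log_2(\eps p)\rceil$.
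\end{cor}

Theorem~\ref{th:outer} does not extend to all words (Remark~\ref{rem:words}). However, in genus zero, and in particular for the Artin groups, no restriction on the words is needed if the pure quotient is torsion-free nilpotent. Let $F_\infty$ be the free group on the variables.

\begin{thm}\label{th:laws}
Let $M$ be admissible of genus $0$, let $n\geq3$, and let $k\geq2$. Let $W$ be a subset of $\Gamma_k(F_\infty)$ that is not contained in $\Gamma_{k+1}(F_\infty)$, and suppose that $P_n(M)/\widetilde W(P_n(M))$ is nilpotent. Then $B_n(M)/\widetilde W(P_n(M))$ is almost-crystallographic with holonomy group $S_n$, and the conclusion of Theorem~\ref{th:lcs} holds for it.
\end{thm}

These results rest on a study, in Section~\ref{sec:brun}, of the normal subgroup $K_j$ of pure braids all of whose subbraids with at most $j$ strings are trivial. For the disc, these are the groups of decomposable braids of Levinson and Stanford, see~\cite{St}.

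\begin{thm}\label{th:K}
Let $M$ be admissible. Then $K_{a+b}\subset[K_a,K_b]$ for all $a,b\geq1$. Further, $K_\kappa\subset w(P_n(M))$ for every outer commutator word $w$ of weight $k$.
\end{thm}

For instance, a Brunnian braid of the disc with more than $2^d$ strings lies in the $d$th derived subgroup of the pure braid group. In Section~\ref{sec:torsion}, we construct lifts to $B_n(M)/K_\kappa$, we exclude the primes $p\leq\kappa$, and we deduce Theorems~\ref{th:lcs},~\ref{th:outer} and~\ref{th:laws}. Section~\ref{sec:small} contains some examples.

\section{Preliminaries}\label{sec:prelim}

We write $[x,y]=xyx^{-1}y^{-1}$, and longer commutators are left-normed. The \emph{three subgroup lemma} states that $[X,Y,Z]\subset[Y,Z,X][Z,X,Y]$ for normal subgroups $X$, $Y$ and $Z$ of a group. Every homomorphism $G\to G'$ sends $\widetilde W(G)$ into $\widetilde W(G')$.

\subsection{Surface braid groups}

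Except in Section~\ref{sec:quot}, $M$ is admissible. We allow punctures, which have the same effect on braid groups as boundary components. Let $[n]=\{1,\ldots,n\}$, and fix base points $z_1,\ldots,z_n$ in the interior of $M$. We abbreviate $B_n(M)$ to $B$ and $P_n(M)$ to $P$, and $\sigma_1,\ldots,\sigma_{n-1}$ denote the Artin generators of $B_n$.

For $S\subset[n]$, we write $z_S=\{z_i\mid i\in S\}$, $S^c=[n]\setminus S$, $S+j=S\cup\{j\}$ and $S-j=S\setminus\{j\}$. Let $P_S(M)$ be the pure braid group based at $z_S$, and let $d_S\colon P\to P_S(M)$ be the homomorphism that retains only the strings in $S$. It extends to the group of braids whose permutation fixes $S$ pointwise. By~\cite{FN}, there is a short exact sequence:
\begin{equation}\label{eq:FN}
1\longrightarrow P_S(M\setminus z_{S^c})\longrightarrow P\xrightarrow{\,d_{S^c}\,}P_{S^c}(M)\longrightarrow1.
\end{equation}
It follows that $P$ is torsion free, and that it is generated by the normal subgroups
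\[
N_i=\Ker d_{[n]-i}=\pi_1(M\setminus z_{[n]-i},z_i).
\]
For $S\neq\emptyset$, let $N_S=\bigcap_{i\in S}N_i$. Then $N_{[n]}$ is the group of (pure) \emph{Brunnian} braids, and we denote the corresponding subgroup of $P_S(M)$ by $\Brun_S(M)$. By~\eqref{eq:FN} and normality, we have:
\begin{equation}\label{eq:NS}
N_S=\Brun_S(M\setminus z_{S^c})\quad\text{and}\quad[N_S,N_T]\subset N_{S\cup T}.
\end{equation}

An \emph{$S$-disc} is a closed disc $D$ in the interior of $M$ that contains $z_S$ in its interior and contains no other base point. Let $B(D)$, $P(D)$ and $\Brun(D)$ be the images in $B$ of its full, pure and Brunnian braid groups. Then $\Brun(D)\subset N_S$. Braids with disjoint supports commute. We also use the following standard facts.

\begin{enumerate}
\item[(F1)] The subgroups $\Brun(D)$, where $D$ ranges over the $S$-discs, form one conjugacy class in $P$. Indeed, any $S$-disc may be carried to any other by an isotopy of $M$ that returns each base point to its initial position. The final homeomorphism acts on $P$ as conjugation by the braid traced out, and every pure braid is traced out by an isotopy.

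\item[(F2)] The full twist of $z_i$ and $z_j$ along an arc joining them is a meridian of $z_i$ in $N_j$. Hence its normal closure is $N_{i,j}=N_i\cap N_j$.

\item[(F3)] Let $x\in N_i$ and $y\in N_j$ be represented by simple loops that meet transversally in a single point $o$. Then $[x,y]^{\pm1}$ is the full twist along the arc formed by the initial segments of $x$ and $y$ up to $o$. This is because the torus $x\times y\subset M\times M$ meets the diagonal only at $(o,o)$, and does so transversally. In particular, $N_{i,j}\subset\Gamma_\eps(P)$.
\end{enumerate}

\subsection{Almost-crystallographic groups}

An \emph{almost-crystallographic group} is a discrete, cocompact subgroup of $\mathcal N\rtimes C$, where $\mathcal N$ is a simply-connected nilpotent Lie group and $C$ is a maximal compact group of automorphisms of $\mathcal N$. It is \emph{almost-Bieberbach} if it is torsion free. By~\cite[Theorem~3.1.3]{De}, a finitely-generated, virtually nilpotent group is almost-crystallographic if and only if its only finite normal subgroup is trivial. Its dimension is then its Hirsch length, and its holonomy group is the quotient by its maximal nilpotent normal subgroup.

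\begin{lem}\label{lem:ac}
Let $n\geq3$, and let $N\subset\Gamma_2(P)$ be a normal subgroup of $B$ such that $P/N$ is torsion-free nilpotent. Then $B/N$ is almost-crystallographic with holonomy group $S_n$.
\end{lem}

\begin{proof}
The group $P/N$ has a free Abelian quotient on which conjugation induces a faithful action of $S_n$. If $g\geq1$, we take $H_1(M)^n$. If $g=0$, we embed $M$ in a disc and take $P_n/\Gamma_2(P_n)$, the permutation module on pairs. A finite normal subgroup of $B/N$ meets $P/N$ trivially, so centralises it, and is therefore trivial. An element of a nilpotent subgroup containing $P/N$ acts on the free Abelian quotient unipotently and with finite order, so it belongs to $P/N$.
\end{proof}

\section{The almost-crystallographic group $B_n(M)/\Gamma_k(P_n(M))$}\label{sec:ac}

\subsection{The lower central series quotients of $P_n(M)$}

The graded Lie ring of $P$ has been studied by many authors~\cite{FR,Be,NTU,EV,DS}, and part~(a) of Proposition~\ref{prop:lie} below is essentially known. We give a uniform proof, from which we also obtain parts~(b) and~(c).

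Fix an $[n]$-disc $D$, and a standard basis of meridians $x_1,\ldots,x_{n-1}$ of the free group $F_D=\pi_1(D\setminus z_{[n-1]},z_n)$. Let $r=b_1(M)$. There are loops $y_1,\ldots,y_r$, peripheral if $g=0$, such that for all $T\subset[n-1]$, the group $F^T=\pi_1(M\setminus z_T,z_n)$ is generated by the $y_l$ and the $x_i$, $i\in T$. These generators are free if $\partial M\neq\emptyset$. If $M$ is closed, they are subject to the single relation $[y_1,y_2]\cdots[y_{r-1},y_r]\prod_{i\in T}x_i=1$.

Let $(F^T_q)_{q\geq1}$ be the smallest descending filtration for which $F^T_1=F^T$, $x_i\in F^T_\eps$ and $[F^T_q,F^T_{q'}]\subset F^T_{q+q'}$, and let $L_T$ be the associated graded Lie ring. It is generated by the classes of the $y_l$ in degree $1$ and of the $x_i$ in degree $\eps$. If $\partial M\neq\emptyset$, it is free on these classes, by the weighted form of the Magnus--Witt theorem~\cite{Laz}. If $M$ is closed and $T\neq\emptyset$, the same holds after one of the $x_i$ is eliminated by means of the relation. The remaining case, that of the lower central series of a closed surface group, is treated in~\cite{Lab}. In all cases, $L_T$ is a free $\Z$-module, and its enveloping ring has Hilbert series:
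\begin{equation}\label{eq:hilb}
\bigl(h(t)-|T|\,t^\eps\bigr)^{-1}.
\end{equation}
We omit the superscript when $T=[n-1]$, so that $F=N_n$.

\begin{prop}\label{prop:lie}\mbox{}
\begin{enumerate}[(a)]
\item For all $q\geq1$, we have $F\cap\Gamma_q(P)=F_q$, and $\Gamma_q(P)/\Gamma_{q+1}(P)$ is free Abelian of the rank $\phi_q$ given by~\eqref{eq:ranks}.
\item If the image of $f\in F_D$ in $P$ lies in $\Gamma_{\eps l+1}(P)$ then $f\in\Gamma_{l+1}(F_D)$.
\item If $\beta\in P$ satisfies $d_{[n]-i}(\beta)\in\Gamma_k(P_{[n]-i}(M))$ for all $i$, then $\beta\in N_{[n]}\Gamma_k(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=1$ there is nothing more to prove, so let $n\geq2$.

(a) By (F3) and minimality, $F_q\subset\Gamma_q(P)$. Conjugation by $P$ preserves the conjugacy class in $F$ of each peripheral loop, so $[P,x_i]\subset F_{\eps+1}$. If $g=0$, this also shows that $[P,F]\subset F_2$. If $g\geq1$, the same inclusion holds because $F_2$ is the kernel of $F\to H_1(M)$, and this homomorphism extends to $P$. Thus $P$ preserves the filtration and acts trivially on $L_{[n-1]}$. The three subgroup lemma then gives $[\Gamma_q(P),F_{q'}]\subset F_{q+q'}$.

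Suppose that $f\in F\cap\Gamma_q(P)$ lies in $F_l\setminus F_{l+1}$ for some $l<q$. Then its class is a non-zero central element of the free Lie ring $L_{[n-1]}$, which must therefore have rank one. This occurs only if $M$ is a disc and $n=2$, when $F=P$ and $F_q=\Gamma_q(P)$, so no such $f$ exists. Hence $F\cap\Gamma_q(P)=F_q$. By~\eqref{eq:FN}, the graded Lie ring of $P_n(M)$ is an extension of that of $P_{n-1}(M)$ by $L_{[n-1]}$. The second assertion follows by induction from~\eqref{eq:hilb} and the Poincar\'e--Birkhoff--Witt theorem.

For (b) and (c), we describe the kernel $I_T$ of $L_T\to L_\emptyset$, which is the ideal generated by the $x_i$. Choose homogeneous non-commutative polynomials $u_\lambda$ in the $y_l$, one of them equal to $1$, that represent a $\Z$-basis of the enveloping ring $\mathcal U$ of $L_\emptyset$. The $\mathcal U$-module $I_T/[I_T,I_T]$ is generated by the $x_i$. So the graded Lie ring $I_T$ is generated by the elements $x_{i,\lambda}=\operatorname{ad}(u_\lambda)(x_i)$, $i\in T$. By~\eqref{eq:hilb}, its enveloping ring has Hilbert series $(1-|T|t^\eps/h(t))^{-1}$, as does that of the free Lie ring on the symbols $x_{i,\lambda}$. Comparing ranks in each degree, we see that $I_T$ is free on the $x_{i,\lambda}$.

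(b) In particular, the $x_i$ freely generate a Lie subring of $L_{[n-1]}$. So if $f\in\Gamma_{l'}(F_D)\setminus\Gamma_{l'+1}(F_D)$ for some $l'\leq l$, its image does not lie in $F_{\eps l'+1}$. Now apply~(a).

(c) After multiplying by an element of $\Gamma_k(P)$, we may assume that $\beta\in F$. Suppose that $\beta\in F_q$ with $q<k$. By~(a) for $n-1$ strings, the class of $\beta$ in degree $q$ is killed by each map $L_{[n-1]}\to L_{[n-1]-i}$. Hence it lies in $I_{[n-1]}$. On this free Lie ring, the $i$th map kills the $x_{i,\lambda}$ and preserves the other generators. So the class of $\beta$ is an integral combination of Lie monomials in the $y_l$ and $x_i$, each of which involves every $x_i$. The corresponding group commutators lie in $F_q\cap N_{[n]}$. Multiplying $\beta$ by an element of $N_{[n]}$, we may thus arrange that $\beta\in F_{q+1}$, and we continue until $\beta\in F_k$.
\end{proof}

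\subsection{The quotient groups $B_n(M)/\Gamma_k(P_n(M))$}\label{sec:quot}

\begin{proof}[Proof of Theorem~\ref{th:ac}]
If $M$ is admissible, the result follows from Proposition~\ref{prop:lie}(a) and Lemma~\ref{lem:ac}. Otherwise, it suffices to show that $P/\Gamma_k(P)$ has torsion, because its torsion subgroup is finite and is normal in $B/\Gamma_k(P)$.

The ordered configuration space of $n\geq3$ points on the sphere has $\mathrm{PSL}_2(\mathbb C)$ as a direct factor. So in this case $\Z_2$ is a direct factor of $P$, and hence of $P/\Gamma_k(P)$.

Let $M$ be non-orientable, and let $A$ be the full twist in a $\{1,2\}$-disc. Sliding this disc around a one-sided loop, and returning $z_1$ and $z_2$ to their places, shows that $A$ is conjugate to $A^{-1}$ in $P$. Hence $A^{2^j}\in\Gamma_{j+1}(P)$ for all $j$, and it remains to prove that $A\notin\Gamma_3(P)$. By forgetting strings and capping the boundary, we may suppose that $n=2$ and that $M$ is closed.

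Let $\delta\in H^2(M\times M;\F_2)$ be the Poincar\'e dual of the diagonal. It is non-zero, and it vanishes on the complement of the diagonal. Since $H^*(M\times M;\F_2)$ is generated in degree one, $\delta$ is pulled back from a class $\xi\in H^2(V;\F_2)$, where $V=H_1(M\times M;\F_2)$. Let $E$ be the central extension of $V$ by $\Z_2$ classified by $\xi$. Then $P_2(M)\to V$ lifts to a homomorphism $P_2(M)\to E$, whereas $\pi_1(M\times M)\to V$ does not lift. As $\pi_1(M\times M)$ is the quotient of $P_2(M)$ by the normal closure of $A$, the image of $A$ in $E$ is non-trivial. But $\Gamma_3(E)=1$, which completes the proof.
\end{proof}

\section{Brunnian braids and verbal subgroups of $P_n(M)$}\label{sec:brun}

\subsection{A commutator decomposition of the Brunnian braids}

Our starting point is a theorem of Bardakov, Mikhailov, Vershinin and Wu~\cite[Theorem~1.1 and the remarks that follow it]{BMVW}. For $n\geq3$ and any surface other than the sphere and the projective plane, it states that:
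\begin{equation}\label{eq:BMVW}
N_{[n]}=\prod_{\pi\in S_{n-1}}[N_{\pi(1),n},\ldots,N_{\pi(n-1),n}].
\end{equation}
In each factor, the last entry involves only two strings. To reach the derived series, we need commutators whose two entries both involve many strings.

\begin{lem}\label{lem:disc}
Let $S\subset[n]$ with $|S|\geq2$, and let $D$ be an $S$-disc.
\begin{enumerate}[(a)]
\item The normal closure of $\Brun(D)$ in $P$ is $N_S$.
\item Let $j\notin S$, let $D^+$ be an $(S+j)$-disc whose interior contains $D$, and let $\Phi$ be the image of $\pi_1(D^+\setminus z_S,z_j)$ in $N_j$. Then $\Brun(D^+)=[\Brun(D),\Phi]$.
\item If $j\notin S$ then $N_{S+j}=\prod_{i\in S}[N_S,N_{i,j}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By (F1), we must show that $N_S$ is equal to the normal subgroup $X$ generated by the Brunnian groups of all $S$-discs. We use induction on $|S|$, for all $M$ and $n$ simultaneously. By~\eqref{eq:NS}, we may assume that $S=[n]$. The case $n=2$ is (F2).

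Let $n\geq3$. By~\eqref{eq:BMVW}, it suffices to prove that $[N_{[n]-j},N_j]\subset X$ for all $j$. By induction, $N_{[n]-j}$ is generated by the groups $\Brun(D')$, where $D'$ is an $([n]-j)$-disc. Enlarge $D'$ to an $[n]$-disc $D''$. By van Kampen's theorem, $N_j$ is generated by loops disjoint from $D'$ and loops contained in $D''$. The former commute with $\Brun(D')$, and the commutators of the latter with $\Brun(D')$ lie in $\Brun(D'')$. So $\Brun(D')$ and $N_j$ commute modulo $X$.

(b) We may assume that $M=D^+$ and $[n]=S+j$. Then $P=\Phi\rtimes P(D)$, and $\Brun(D)$ is normal in $P(D)$. By~(a), $N_S=[\Brun(D),\Phi]\rtimes\Brun(D)$. Intersecting with $\Phi=N_j$ gives the result.

(c) The right-hand side is normal and is contained in $N_{S+j}$. Since $\Phi$ is generated by meridians, it contains $[\Brun(D),\Phi]$. Now apply~(b) and~(a).
\end{proof}

\begin{prop}\label{prop:split}
Let $U\subset[n]$, let $u\in U$, and let $2\leq s<|U|$. Then
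\[
N_U=\prod[N_S,N_T],
\]
where the product is over the pairs $(S,T)$ with $S\cup T=U$, $|S\cap T|=1$, $|S|=s$ and $u\notin T$.
\end{prop}

\begin{proof}
Denote the product by $X_s$. It is normal in $P$ and is contained in $N_U$. By Lemma~\ref{lem:disc}(a), it suffices to treat the case where $M$ is a disc and $U=[n]$. Lemma~\ref{lem:disc}(c) gives $X_2=N_U$, so it remains to show that $X_s\subset X_{s+1}$ for $2\leq s\leq n-2$.

A factor of $X_s$ has the form $[N_S,N_{T+q}]$, where now $[n]$ is the disjoint union of $S$ and $T$, $|S|=s$, $|T|\geq2$, and $u,q\in S$. We work modulo $X_{s+1}$, so that $N_{S+j}$ commutes with $N_T$ for all $j\in T$.

Choose an $S$-disc $D$ and a $T$-disc $D'$ that are disjoint. The group $P$ is generated by $P(D)$ and the $N_j$, $j\in T$. Hence $\Brun(D)\prod_{j\in T}N_{S+j}$ is normal in $P$, and it is equal to $N_S$ by Lemma~\ref{lem:disc}(a). Each of its factors commutes with $\Brun(D')$. Since the centraliser of $N_S$ is normal, $N_S$ commutes with the normal closure $N_T$ of $\Brun(D')$.

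For $j\in T$, both $[N_S,N_T,N_{q,j}]$ and $[N_{q,j},N_S,N_T]\subset[N_{S+j},N_T]$ are thus trivial. By the three subgroup lemma, $N_S$ commutes with $[N_T,N_{q,j}]$. These subgroups generate $N_{T+q}$ by Lemma~\ref{lem:disc}(c), so $[N_S,N_{T+q}]\subset X_{s+1}$.
\end{proof}

Recall that $K_j=\bigcap_{|S|\leq j}\Ker d_S$. Thus $K_0=P$, $K_{n-1}=N_{[n]}$, and $K_j=1$ for $j\geq n$.

\begin{lem}\label{lem:layers}
Let $1\leq j\leq n$. The maps $d_S$ induce an isomorphism
\[
K_{j-1}/K_j\cong\prod_{|S|=j}\Brun_S(M)
\]
that sends the image of $N_S$ onto the factor indexed by $S$. Moreover, $K_{j-1}=\prod_{|S|=j}N_S$.
\end{lem}

\begin{proof}
By definition, the map is well defined and injective. The subgroup $N_S$ is killed by $d_T$ unless $S\subset T$. Further, $d_S(N_S)=\Brun_S(M)$: this is clear if $j=1$, and otherwise it follows from Lemma~\ref{lem:disc}(a) and the surjectivity of $d_S$. This proves the first assertion, and the second follows by descending induction on $j$.
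\end{proof}

\subsection{Outer commutator words}

Taking $|U|=a+b+1$ and $s=a+1$ in Proposition~\ref{prop:split}, and using Lemma~\ref{lem:layers}, we obtain:
\begin{equation}\label{eq:KK}
K_{a+b}\subset[K_a,K_b]\quad\text{for all $a,b\geq1$.}
\end{equation}
In particular, $K_{a+1}\subset[K_a,P]$. In positive genus, two more inclusions are needed to deal with subwords of odd weight.

\begin{prop}\label{prop:odd}
Let $g\geq1$, and let $a,b\geq1$. Then:
\begin{enumerate}[(a)]
\item $[K_{a+b},P]\subset[[K_a,P],K_b]$.
\item $K_{a+b+1}\subset[[K_a,P],[K_b,P]]$.
\end{enumerate}
\end{prop}

\begin{proof}
In each part, let $Y$ denote the right-hand side, which is normal in $B$.

(a) Let $|U|=a+b+1$, let $D$ be a $U$-disc, and let $Z$ be the subgroup of elements of $P$ that centralise $\Brun(D)$ modulo $Y$. It is normalised by $P(D)$. By Lemmas~\ref{lem:disc}(a) and~\ref{lem:layers}, it suffices to show that $Z=P$. If $j\notin U$ then $N_j\subset Z$, because $N_{U+j}\subset K_{a+b+1}\subset[K_{a+1},K_b]\subset Y$.

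Let $\mathcal A\subset M$ be an annulus that contains $D$ in its interior, and contains no other base point. Cap one of its boundary components by a disc with a new base point $z_0$, to obtain a disc $\widehat D$. By~\eqref{eq:FN}, the group $\widehat P=P_{U+0}(\widehat D)$ may be identified with $P_U(\mathcal A)$. This gives a homomorphism $\psi\colon\widehat P\to P$ such that, with the obvious notation, $\psi(\widehat N_i)\subset N_i$ for all $i\in U$. By Proposition~\ref{prop:split},
\[
[\widehat N_U,\widehat N_0]\subset\widehat N_{U+0}=\prod[\widehat N_S,\widehat N_T],
\]
where $|S|=a+2$, $|T|=b+1$ and $0\in S\setminus T$. Here $\psi(\widehat N_T)\subset K_b$. Also $\widehat N_S\subset[\widehat N_{S-0},\widehat P]$ by Lemma~\ref{lem:disc}(c), so $\psi(\widehat N_S)\subset[K_a,P]$. We conclude that $\psi(\widehat N_0)\subset Z$. Since $\widehat P=\widehat N_0\rtimes P_U(D)$, every pure braid supported in $\mathcal A$ lies in the subgroup $Z\,P(D)$.

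For $i\in U$, the group $N_i$ is generated by loops in $D$ and by simple loops that meet $D$ in a single arc. Each of the latter lies in an annulus $\mathcal A$ as above. Hence $P=Z\,P(D)$, and so $Z$ is normal in $P$. Finally, choose $\mathcal A$ to be non-separating. For each $i\in U$, a simple loop at $z_i$ that encircles only $z_0$ gives an element $x\in\psi(\widehat N_0)\subset Z$ that is represented by a non-separating loop of $M$. For $j\neq i$, choose a simple loop $y$ at $z_j$ that crosses it once. Then $[x,y]\in Z$ by normality, so $N_{i,j}\subset Z$ by (F2) and (F3). Thus $P(D)\subset Z$, and $Z=P$.

(b) By Proposition~\ref{prop:split} and Lemma~\ref{lem:layers}, it suffices to show that $[N_{S+j},N_T]\subset Y$ whenever $S$ and $T$ are disjoint, $|S|=a+1$, $|T|=b+1$ and $j\in T$. Choose an $S$-disc $D$ and a $T$-disc $D'$ that are disjoint, and let
\[
C=\{c\in[K_a,P]\mid[c,N_T]\subset Y\}.
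\]
This subgroup is normalised by $P$ and by $B(D)$. Lemma~\ref{lem:disc}(a) implies that $N_T\subset\Brun(D')[K_b,P]$. So $C$ contains every element of $[K_a,P]$ that commutes with $\Brun(D')$.

Let $Z$ be the subgroup of elements of $P$ that centralise $\Brun(D)$ modulo $C$. It is normalised by $B(D)$. Let $i\in S$. Choose a non-separating simple loop $x$ at $z_i$ that avoids $D'$ and meets $D$ in a single arc. Then choose a simple loop $y$ at $z_j$ that avoids $D$ and crosses $x$ once. For $v\in\Brun(D)$, the element $[v,x]$ of $[K_a,P]$ is supported away from $D'$, so $x\in Z$. Also $y\in Z$, since $y$ avoids $D$.

By (F3), $Z$ thus contains the full twist along an arc from $z_i$ to $z_j$ that meets $D$ only in an initial segment. Let $D^+$ be a regular neighbourhood of the union of $D$ and this arc. The conjugates of the twist under $B(D)$ generate the group $\Phi$ of Lemma~\ref{lem:disc}(b), so $\Phi\subset Z$. Hence $\Brun(D^+)=[\Brun(D),\Phi]\subset C$, and $N_{S+j}\subset C$ by Lemma~\ref{lem:disc}(a).
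\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:K}]
The first statement is~\eqref{eq:KK}. If $g=0$, the second follows from it by induction on the weight. Let $g\geq1$. Set $J_1=P$, and for $a\geq1$, set $J_{2a}=K_a$ and $J_{2a+1}=[K_a,P]$. We claim that $J_{r+s}\subset[J_r,J_s]$ for all $r\geq s\geq1$. If $s\geq2$, this is~\eqref{eq:KK} or Proposition~\ref{prop:odd}, according to the parities of $r$ and $s$. Let $s=1$. The claim follows from (F3) and Lemma~\ref{lem:layers} if $r=1$, and holds by definition if $r$ is even. If $r=2a+1\geq3$, the three subgroup lemma gives:
\[
J_{r+1}=K_{a+1}\subset[K_a,K_1]\subset[K_a,[P,P]]\subset[[K_a,P],P].
\]
This proves the claim. By induction on the weight, $J_k\subset w(P)$, and the result follows since $K_{\lceil k/2\rceil}\subset J_k$.
\end{proof}

\subsection{Arbitrary laws}

\begin{prop}\label{prop:laws}
Let $k\geq1$, and let $Q$ be a torsion-free nilpotent group that satisfies a law $w\notin\Gamma_{k+1}(F_\infty)$. Then every homomorphism $\varphi\colon P\to Q$ kills $K_k$.
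\end{prop}

\begin{proof}
By Lemmas~\ref{lem:disc}(a) and~\ref{lem:layers}, we may assume that $P$ is the Artin pure braid group $P_{k+1}$, and that $\varphi$ is surjective. For $m\geq2$, let $\Brun_m$ be the Brunnian subgroup of $P_m$, and consider the $S_m$-module $\mathcal B_m=\Brun_m/[\Brun_m,P_m]$. Let $\Phi=\Ker(P_{m+1}\to P_m)$. The commutator map $\Brun_m\times\Phi\to\mathcal B_{m+1}$ is bimultiplicative. It is invariant under simultaneous conjugation by $P_m$, which acts trivially on $\Phi^{\mathrm{ab}}$. So it induces an $S_m$-equivariant homomorphism
\begin{equation}\label{eq:tensor}
\mathcal B_m\otimes\Phi^{\mathrm{ab}}\longrightarrow\mathcal B_{m+1},
\end{equation}
which is surjective by Lemma~\ref{lem:disc}(b). The permutation module $\Phi^{\mathrm{ab}}$ is generated by the class of $\sigma_m^2$, and this class is fixed by $S_{m-1}$. It follows by induction that $\mathcal B_m$ is generated as an $S_{m-1}$-module by $c_m=[\sigma_1^2,\ldots,\sigma_{m-1}^2]$.

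Suppose that $\varphi(\Brun_{k+1})\neq1$. The quotients of $Q$ by the terms of its upper central series are torsion free, so we may assume that this image is non-trivial and central. Composing $\varphi$ with conjugation by a braid, we may also assume that $\varphi(c_{k+1})\neq1$. Let $X_i=\log\varphi(\sigma_i^2)$ in the rational Malcev Lie algebra $\mathfrak q$ of $Q$. By~\eqref{eq:tensor}, $\varphi([\sigma_1^{2e},\ldots,\sigma_k^{2e}])=\varphi(c_{k+1})^{e^k}$ for all $e\in\Z$. Taking logarithms and comparing the coefficients of $e^k$, we obtain $[X_1,\ldots,X_k]\neq0$.

On the other hand, the Lie series $\log w(\exp Y_1,\exp Y_2,\ldots)$ vanishes identically on $\mathfrak q$, because $\log Q$ is Zariski dense. So do its homogeneous components. By Magnus' theorem, one of these of degree at most $k$ is a non-zero Lie polynomial. Linearising it, and taking brackets with new variables, we find that $\mathfrak q$ satisfies a non-zero multilinear identity
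\[
\sum_\pi\lambda_\pi[Y_1,Y_{\pi(2)},\ldots,Y_{\pi(k)}]=0,
\]
where $\pi$ runs over the permutations of $\{2,\ldots,k\}$. After renaming the variables, $\lambda_{\mathrm{Id}}\neq0$. Substitute $X_i$ for $Y_i$. If $\pi\neq\mathrm{Id}$, and $l$ is the least integer that it moves, then $\pi(l)>l$. So $X_{\pi(l)}$ commutes with $X_1,\ldots,X_{l-1}$, and the corresponding term vanishes. Hence $[X_1,\ldots,X_k]=0$, which is a contradiction.
\end{proof}

\section{Torsion elements, finite subgroups and conjugacy classes}\label{sec:torsion}

\subsection{Existence and conjugacy of lifts}

We begin with a version of the non-Abelian Shapiro lemma.

\begin{lem}\label{lem:shapiro}
Let $H$ be a finite group acting on a finite set $\Omega$, and let $1\to A\to E\to H\to1$ be an extension. Suppose that $A=\prod_{S\in\Omega}A_S$ is torsion free, and that $E$ permutes the factors according to the action of $H$. Suppose further that each projection $A\to A_S$ extends to a homomorphism $r_S\colon E_S\to A_S$, where $E_S$ is the stabiliser of $S$ in $E$. Then the extension splits, and any two sections are conjugate by an element of $A$.
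\end{lem}

\begin{proof}
Let $\Lambda$ be the disjoint union of the $E$-sets $E/\Ker r_S$, where $S$ runs over a set of orbit representatives. It maps equivariantly onto $\Omega$. On the fibre over any $T\in\Omega$, the factor $A_T$ acts simply transitively, and the other factors act trivially. So $A$ acts simply transitively on the $E$-set $\Pi$ of sections of $\Lambda\to\Omega$. The stabilisers of the points of $\Pi$ are therefore complements of $A$, and are conjugate under $A$.

Conversely, let $H'$ be a complement. For each representative $S$, the group $r_S(H'\cap E_S)$ is finite, so is trivial. The $H'$-orbits of the cosets $\Ker r_S$ thus form a section of $\Lambda\to\Omega$, and $H'$ is its stabiliser.
\end{proof}

\begin{prop}\label{prop:lift}
Let $W$ be a set of words, and suppose that $W=\emptyset$, or $\partial M\neq\emptyset$, or $W=\{\gamma_k\}$. Let $m\geq0$, and let $H$ be a subgroup of $S_n$ of order prime to $m!$. Then $H$ lifts to $B/\widetilde W(P)K_m$, and any two lifts are conjugate by an element of $P$.
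\end{prop}

\begin{proof}
Let $Q_S=P_S(M)/\widetilde W(P_S(M))$, let $Q=Q_{[n]}$, and let $\overline B=B/\widetilde W(P)$. Let $\overline K_j$ be the image of $K_j$ in $Q$, let $A_S$ be the image of $\Brun_S(M)$ in $Q_S$, and let $K'_j=\bigcap_{|S|\leq j}\Ker(Q\to Q_S)$. Clearly $\overline K_j\subset K'_j$. We first show that:
\begin{equation}\label{eq:equal}
\overline K_j=K'_j\quad\text{for all $0\leq j\leq n$.}
\end{equation}
If $W=\emptyset$, this holds by definition.

Suppose that $\partial M\neq\emptyset$. Remove from $M$ a neighbourhood of an arc that starts on $\partial M$ and passes through the points of $z_{S^c}$ and no other base point. The remaining subsurface has pure braid group $P_S(M)$. Its inclusion gives a section $\iota_S$ of $d_S$ that sends $\Brun_S(M)$ into $N_S$. Assume by induction that $\overline K_{j-1}=K'_{j-1}$. By Lemma~\ref{lem:layers}, an element of $K'_j$ is then represented modulo $K_j$ by a product $\prod_{|S|=j}\iota_S(\beta_S)$, where $\beta_S\in\Brun_S(M)\cap\widetilde W(P_S(M))$. This product lies in $\widetilde W(P)$, which proves~\eqref{eq:equal}.

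Suppose that $W=\{\gamma_k\}$. Then $\widetilde W(P_S(M))=\Gamma_k(P_S(M))$ by Proposition~\ref{prop:lie}(a). By Proposition~\ref{prop:lie}(c), the image of $K'_{j-1}$ in $Q_S$ is contained in $A_S$ whenever $|S|=j$. So $K'_{j-1}=\overline K_{j-1}K'_j$ by Lemma~\ref{lem:layers}, and~\eqref{eq:equal} follows by descending induction from $K'_n=1$.

In all three cases,~\eqref{eq:equal} and Lemma~\ref{lem:layers} yield $\overline K_{j-1}/\overline K_j\cong\prod_{|S|=j}A_S$. Applying~\eqref{eq:equal} to $S$ in place of $[n]$, we also see that $A_S=\bigcap_{T\subsetneq S}\Ker(Q_S\to Q_T)$.

We now argue by induction on $m$. The case $m=0$ is clear, and $H$ is trivial if $m\geq n$, so let $1\leq m<n$. Fix a lift of $H$ to $\overline B/\overline K_{m-1}$, and let $E$ be the preimage of its image in $\overline B/\overline K_m$. Then $E$ is an extension of $H$ by $\prod_{|S|=m}A_S$, and it permutes the factors because they are the images of the $N_S$.

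The stabiliser of $S$ in $H$ fixes $S$ pointwise, since $|H|$ is prime to $m!$. So $d_S$ induces a homomorphism $r_S\colon E_S\to Q_S$ that extends the projection onto $A_S$. For $T\subsetneq S$, the composition $E_S\to Q_S\to Q_T$ kills $\overline K_{m-1}$. It thus has finite image, and is trivial because $Q_T$ is torsion free. Hence $r_S$ takes its values in $A_S$, and Lemma~\ref{lem:shapiro} applies. The given lift therefore comes from a lift to $\overline B/\overline K_m$ that is unique up to conjugation by $\overline K_{m-1}$. This completes the induction.
\end{proof}

\subsection{The obstruction at small primes}

For the disc, the next proposition may be deduced from~\cite[Theorem~2.9]{Gr}, since the pure homotopy braid group on $p$ strings is nilpotent of class $p-1$. We give a short direct argument for this case, in the spirit of Murasugi's congruence for periodic knots~\cite{Mu}, and then reduce the general case to it.

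\begin{prop}\label{prop:obstruction}
Let $p$ be prime, and let $k>\eps(p-1)$. If $\beta\in B$ and $\sigma(\beta)$ has order $p$ then $\beta^p\notin\Gamma_k(P)$.
\end{prop}

\begin{proof}
Suppose that $\beta^p\in\Gamma_k(P)$. Retaining only the strings of one $p$-cycle of $\sigma(\beta)$, we may assume that $n=p$. We may also assume that $k=\eps(p-1)+1$.

First let $M$ be the disc, so that $k=p$. Let $\rho$ and $\rho_r$ be the unreduced and reduced Burau representations of $B_p$ over $\F_p[t^{\pm1}]$, and let $\tau=t-1$. Modulo $\tau$, $\rho$ is the permutation representation, so $\rho(\Gamma_p(P_p))\equiv I$ modulo $\tau^p$. Set $X=\rho(\beta)-I$. Then $X^p=\rho(\beta^p)-I\equiv0$ modulo $\tau^p$. Write the characteristic polynomial of $X$ as:
\[
\lambda^p+\sum_{i=0}^{p-1}e_i\lambda^i=\lambda\det\bigl(\lambda I+I-\rho_r(\beta)\bigr).
\]
By the Cayley--Hamilton theorem, $\sum_{i<p}e_iX^i\equiv0$ modulo $\tau^p$. Since $\sigma(\beta)$ is a $p$-cycle, the matrices $I,X,\ldots,X^{p-1}$ are linearly independent modulo $\tau$. Hence $\tau^p$ divides every $e_i$. However, the closure of $\beta$ is a knot, so its Alexander polynomial $\Delta$ satisfies $\Delta(1)=\pm1$. By Burau's formula~\cite[Theorem~3.11]{Bi}, up to a unit we have:
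\[
e_1=\det(I-\rho_r(\beta))=(1+t+\cdots+t^{p-1})\Delta(t)=\tau^{p-1}\Delta(t).
\]
This is not divisible by $\tau^p$, which is a contradiction.

Now let $M$ be arbitrary. Fix a $[p]$-disc $D$, identify its braid group with $B_p$, and let $H=\langle\sigma(\beta)\rangle$. By Proposition~\ref{prop:lift} for the disc, with $W=\emptyset$ and $m=p-1$, there exists $\alpha\in B_p$ such that $\sigma(\alpha)=\sigma(\beta)$ and $\alpha^p\in\Brun_p$. Both $\alpha$ and $\beta$ define lifts of $H$ to $B/\Gamma_k(P)K_{p-1}$. By Proposition~\ref{prop:lift} for $M$, we may conjugate $\beta$ so that these lifts coincide.

Theorem~\ref{th:K} gives $K_{p-1}\subset\Gamma_{k-1}(P)$, so $K_{p-1}$ is central in $P$ modulo $\Gamma_k(P)$. By Lemma~\ref{lem:disc}(a), it follows that $K_{p-1}\Gamma_k(P)=\Brun(D)\Gamma_k(P)$. So modulo $\Gamma_k(P)$, $\beta$ is the image of $\theta\alpha$ for some $\theta\in\Brun_p$. The braid $(\theta\alpha)^p$ lies in $\Brun_p\subset F_D$, and its image lies in $\Gamma_k(P)$. By Proposition~\ref{prop:lie}(b), $(\theta\alpha)^p\in\Gamma_p(F_D)\subset\Gamma_p(P_p)$. This contradicts the case of the disc.
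\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorems~\ref{th:lcs},~\ref{th:outer} and~\ref{th:laws}]
Let $N$ be one of the subgroups $\Gamma_k(P)$, $w(P)$, $\widetilde w(P)$ and $\widetilde W(P)$ that appear in the statements. Then:
\[
K_\kappa\subset N\subset\Gamma_k(P).
\]
The first inclusion is given by Theorem~\ref{th:K}, or by Proposition~\ref{prop:laws} in the case of $\widetilde W(P)$, where $\kappa=k$. The second holds because the words lie in $\Gamma_k(F_\infty)$, and $P/\Gamma_k(P)$ is torsion free by Proposition~\ref{prop:lie}(a).

Let $H$ be a subgroup of $S_n$. If $|H|$ is prime to $\kappa!$ then $H$ lifts to $B/K_\kappa$ by Proposition~\ref{prop:lift} with $W=\emptyset$, and hence to $B/N$. Otherwise, $H$ contains an element of prime order $p\leq\kappa$. This inequality is equivalent to $k>\eps(p-1)$, so by Proposition~\ref{prop:obstruction}, $H$ does not lift to $B/\Gamma_k(P)$, and hence does not lift to $B/N$. This proves Theorem~\ref{th:outer}(a).

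In Theorems~\ref{th:lcs},~\ref{th:outer}(b) and~\ref{th:laws}, the group $P/N$ is torsion free, so the finite subgroups of $B/N$ are exactly the images of lifts. Proposition~\ref{prop:lift} applies in each case with $m=\kappa$, and shows that any two lifts of $H$ are conjugate as homomorphisms. Since $\overline\sigma$ is surjective, we obtain the bijection for subgroups. Taking $H$ to be cyclic gives the bijection for elements. The remaining assertion of Theorem~\ref{th:laws} follows from Lemma~\ref{lem:ac}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:least}]
Suppose that $B/N$ is torsion free, and that $P/N$ satisfies an outer commutator law of weight $k$. By Theorem~\ref{th:outer}(a), applied to the subgroup generated by a $p$-cycle, we have $\lceil k/\eps\rceil\geq p$. Conversely, if this inequality holds then $B/\Gamma_k(P)$ is torsion free by Theorem~\ref{th:lcs}, and $P/\Gamma_k(P)$ satisfies every outer commutator law of weight $k$. It remains to take $k=c+1$ for nilpotency class $c$, and $k=2^d$ for derived length $d$.
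\end{proof}

\section{Examples with few strings}\label{sec:small}

\subsection{Three strings on the torus}

For the torus $\mathbb T$ and $n=3$, the right-hand side of~\eqref{eq:ranks} is $(1-t)^2(1-2t)(1-2t-t^2)$, so $(\phi_1,\phi_2,\phi_3,\phi_4)=(6,3,6,10)$. The group $B_3(\mathbb T)/\Gamma_k(P_3(\mathbb T))$ has a single conjugacy class of maximal finite subgroups, as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$k$&2&3&4&5\\
\hline\hline
dimension&6&9&15&25\\
\hline
maximal finite subgroup&$S_3$&$\Z_3$&$\Z_3$&$1$\\
\hline
\end{tabular}
\end{center}
For $k=3,4$, this subgroup is generated by $\sigma_2\sigma_1^{-1}$, whose cube is Brunnian. For $k=5$, we obtain an almost-Bieberbach group of dimension $25$ with holonomy group $S_3$.

\subsection{The derived series of the Artin pure braid groups}

An integer is prime to $3!$ if and only if it is prime to $4!$. So by Theorems~\ref{th:lcs} and~\ref{th:outer}, every finite subgroup of $B_n/\Gamma_3(P_n)$ is the isomorphic image of a subgroup of $B_n/P_n^{(2)}$. This applies in particular to the elements of order $5$ exhibited in~\cite{GGO2} for $n=5$. For $n=11$, the Frobenius subgroup of $S_{11}$ of order $55$ lifts to $B_{11}/P_{11}^{(2)}$. The only non-trivial subgroups of $S_{11}$ that lift to $B_{11}/P_{11}^{(3)}$ are those of order $11$, and none lifts to $B_{11}/P_{11}^{(4)}$.

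\begin{rem}\label{rem:words}
For a general word, the depth in the lower central series of $F_\infty$ cannot play the r\^ole of the weight in Theorem~\ref{th:outer}(a). The word $w=[x^{n!},y^{n!}]$ lies in $\Gamma_2(F_\infty)\setminus\Gamma_3(F_\infty)$, but no non-trivial subgroup of $S_n$ lifts to $B_n/w(P_n)$. Indeed, in the proof of Proposition~\ref{prop:obstruction}, we have $\rho(v^p)\equiv I$ modulo $\tau^p$ for every pure braid $v$. So the argument for the disc applies with $w(P_p)$ in place of $\Gamma_p(P_p)$, for every prime $p\leq n$.
\end{rem}

\begin{rem}
If $M$ is closed, Theorem~\ref{th:outer}(a) decides the existence of lifts for every outer commutator word, but we have proved that they are unique up to conjugacy only for the lower central series. To remove the hypothesis on $\partial M$ from Theorem~\ref{th:outer}(b), it would suffice to establish~\eqref{eq:equal} for closed surfaces and $W=\{w\}$. We do not know whether this holds.
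\end{rem}

\end{document}
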